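\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\numberwithin{equation}{section}

\newcommand{\lb}{\{\!\{}
\newcommand{\rb}{\}\!\}}
\newcommand{\oo}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title{Double Poisson brackets and pre-Calabi-Yau structures on noetherian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a domain with a nonzero double Poisson bracket either contains a free algebra on two generators, or is a subalgebra of $k(t)$ with the divided difference bracket. On an infinite dimensional finitely generated prime noetherian algebra which is not an order on a curve, double Poisson brackets are in bijection with skew solutions of the associative Yang-Baxter equation. Both facts come from an analogue for algebras of the theorem on ends of groups: a finitely generated prime Goldie algebra with an outer double derivation is an order on a curve. No growth or homological condition is imposed. As a consequence, on the other homologically smooth algebras of this class, a generically nonzero 2-pre-Calabi-Yau structure makes the ring of fractions Calabi-Yau.
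\end{abstract}

\section{Introduction}

We study two noncommutative versions of a Poisson structure on an associative algebra $A$: double Poisson brackets \cite{VdB} and pre-Calabi-Yau structures \cite{KTV}. Both conform to the principle of \cite{KR}, in that they give Poisson structures on spaces of representations \cite{VdB,Y}. Iyudu, Kontsevich and Vlassopoulos \cite{IKV} identified double Poisson brackets with those 2-pre-Calabi-Yau structures whose only higher operation is the ternary operation of type B. This identification is valid for every $A$, but it does not say on which algebras nonzero structures exist.

The main known double Poisson brackets live on free algebras, path algebras and their relatives \cite{VdB,ORS}, and on the affine line. We show that among domains a free subalgebra is unavoidable, with rational curves as the only exception, and we describe the brackets on finitely generated prime noetherian algebras.

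The ground field $k$ is algebraically closed of characteristic zero. We write $a_i$ for $a\in A$ placed in the $i$-th factor of a tensor power of $A$, and use $r_{ij}$ similarly for $r\in A\oo A$. An {\it order on a curve} is an algebra whose ring of fractions is a matrix algebra over the function field of a curve. Recall that prime right noetherian algebras and right Ore domains are prime right Goldie.

\begin{theorem}\label{main}
{\rm (1)} Let $A$ be a domain with a nonzero double Poisson bracket. Then either $A$ contains a free algebra on two generators, or $A$ is commutative with field of fractions $k(t)$, where $t$ can be chosen so that
\begin{equation}\label{line}
\lb a,b\rb=\frac{(a_1-a_2)(b_1-b_2)}{t_1-t_2}.
\end{equation}

{\rm (2)} Let $A$ be an infinite dimensional finitely generated prime right Goldie algebra which is not an order on a curve. Then the formula
\begin{equation}\label{inner}
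\lb a,b\rb=b_1(ra_1-a_2r)-(ra_1-a_2r)b_2
\end{equation}
is a bijection between double Poisson brackets on $A$ and the elements $r\in A\oo A$ with
\begin{equation}\label{AYBE}
r_{21}=-r,\qquad r_{13}r_{12}-r_{12}r_{23}+r_{23}r_{13}=0.
\end{equation}
Every such $r$ lies in the tensor square of a finite dimensional subalgebra, and all traces are Casimir functions of the induced brackets on ${\rm Rep}_nA$.

{\rm (3)} On an order on a curve, every double Poisson bracket has the form \eqref{inner} for a unique solution of \eqref{AYBE} in $(A\oo A)[(x_1-x_2)^{-1}]$, where $x\in A\setminus k$ is any central element.
\end{theorem}

Most of the work concerns the Leibniz rule alone. It is contained in the following statement on noncommutative vector fields.

\begin{theorem}\label{ends}
Suppose that $A$ has an outer double derivation, that is, $HH^1(A,A\oo A)\neq0$.

{\rm (1)} If $A$ is finitely generated, prime and right Goldie, then $A$ is an order on a curve.

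{\rm (2)} If $A$ is a domain, then either $A$ contains a free algebra on two generators, or $A$ is commutative of transcendence degree one.
\end{theorem}

For the group algebra of a finitely generated group, the hypothesis means that the group has more than one end. By the theorems of Hopf and Stallings \cite{H,St}, such a group is virtually cyclic or contains a free subgroup of rank two. Theorem~\ref{ends} is the same alternative for algebras, where no Cayley graph or tree is available.

The theorem also controls pre-Calabi-Yau structures which are not of type B. Let $A$ be as in Theorem~\ref{main}(2) and homologically smooth. We prove that the bivector of any 2-pre-Calabi-Yau structure on $A$ becomes either zero or nondegenerate on the ring of fractions. In this sense noetherian noncommutative Poisson geometry is, birationally, a geometry of curves and of Calabi-Yau surfaces.

The closest earlier result is due to Powell \cite{P}. He proved that on a polynomial algebra in at least two variables all double derivations are inner and all double Poisson brackets vanish, and he classified the brackets on $k[t]$, extending \cite{VdB}. Semisimple algebras are treated in \cite{VdW,SH}. Equation \eqref{AYBE} is Aguiar's associative Yang-Baxter equation \cite{Ag}. Our passage from inner derivations to this equation follows \cite{P,SH}; the new ingredient is Theorem~\ref{ends}. A notion of ends for algebras was introduced by Elek and Samet-Vaillant \cite{ES}, and Hochschild cohomology of skew fields with coefficients in the enveloping algebra was studied by Yekutieli and Zhang \cite{YZ}. For ordinary Poisson brackets on prime noncommutative rings there is a rigidity theorem of Farkas and Letzter \cite{FL}.

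The paper is organized as follows. Section~\ref{def} contains the definitions and two elementary lemmas.

In Section~\ref{str} we analyse double derivations of skew fields and prove Theorem~\ref{ends}.

In Section~\ref{YB} we reduce the double Jacobi identity to \eqref{AYBE} and prove Theorem~\ref{main}.

Section~\ref{CY} deals with general 2-pre-Calabi-Yau structures.

\section{Inner and outer double derivations}\label{def}

Algebras are associative and unital, and unadorned tensor products are over $k$. The {\it left span} $[\xi]$ of a tensor $\xi\in X\oo Y$ is the space of all $(\id\oo\psi)\xi$ with $\psi\in Y^*$. Its dimension is the rank $\rk\xi$. Unless stated otherwise, $A\oo A$ has the outer bimodule structure $a\xi b=a_1\xi b_2$.

\begin{definition}
A {\it double derivation} is a linear map $\delta:A\to A\oo A$ with $\delta(ab)=\delta(a)b+a\delta(b)$. It is {\it inner} if $\delta(a)=a\eta-\eta a$ for some $\eta\in A\oo A$, and {\it outer} otherwise.
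\end{definition}

\begin{definition}[\cite{VdB}]
A {\it double Poisson bracket} is a bilinear map $\lb-,-\rb:A\times A\to A\oo A$ such that each $\lb a,-\rb$ is a double derivation, $\lb b,a\rb=-\lb a,b\rb_{21}$, and the expression
$$
J(a,b,c)=\lb a,\lb b,c\rb\rb_L+\tau\lb b,\lb c,a\rb\rb_L+\tau^2\lb c,\lb a,b\rb\rb_L
$$
vanishes. Here $\lb a,p\oo q\rb_L=\lb a,p\rb\oo q$ and $\tau(p\oo q\oo s)=s\oo p\oo q$.
\end{definition}

We use some standard ring theory \cite{MR}. A prime right Goldie algebra $A$ is a right order in $Q=M_n(D)$, where $D$ is a skew field. This means that every element of $Q$ has the form $ab^{-1}$ with $a,b\in A$. Every nonzero ideal of $A$ contains a unit of $Q$. A derivation from $A$ to a $Q$-bimodule extends uniquely to $Q$. A domain which is not right Ore, or not left Ore, contains a free algebra on two generators \cite{J}.

\medskip
{\bf Example.} The field $K=k(x)$ has the outer double derivation
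$$
\partial f=\frac{f_1-f_2}{x_1-x_2}=\sum f'\oo f''\in K\oo K.
$$
For an effective divisor $E=\sum e_\mu\,\mu$ on $\mathbb P^1$, let $P(E)\subset K$ be spanned by the $(x-\mu)^{-j}$ with $\mu\in k$, $1\leq j\leq e_\mu$, and the $x^j$ with $0\leq j<e_\infty$. Then $\dim P(E)=\deg E$. If $E$ is the polar divisor of $f$, then
\begin{equation}\label{hankel}
[\partial f]=P(E).
\end{equation}
Indeed, by partial fractions $\partial f\in P(E)\oo P(E)$. Its matrix has one block for each pole, and each block is antitriangular with nonzero antidiagonal.

\medskip
Since $k$ is algebraically closed, any $x\notin k$ in a skew field $D$ generates such a field $K$. The space $D\oo D$ is free over the domain $K\oo K$, on whichever side $K$ acts in each factor. Hence left and right multiplication by $x_1-x_2$ are injective on $D\oo D$, and so are the maps
\begin{equation}\label{inj}
p\oo q\mapsto xp\oo q-p\oo qx,\qquad p\oo q\mapsto px\oo q-p\oo xq.
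\end{equation}

\begin{lemma}\label{central}
Let $X$ be a left and $Y$ a right $A$-module, one of which has no nonzero finite dimensional submodule. If $\eta\in X\oo Y$ satisfies $a\eta=\eta a$ for all $a\in A$, then $\eta=0$.
\end{lemma}

\begin{proof}
Applying $\id\oo\psi$ to $a\eta=\eta a$ shows that $[\eta]$ is a submodule of $X$. Likewise the right span is a submodule of $Y$. Both have dimension $\rk\eta$.
\end{proof}

\begin{lemma}\label{descent}
Let $A$ be an infinite dimensional prime right Goldie algebra. Then $Q$ has no nonzero finite dimensional left or right $A$-submodule. If $\eta\in Q\oo Q$ and $a\eta-\eta a\in A\oo A$ for all $a\in A$, then $\eta\in A\oo A$.
\end{lemma}

\begin{proof}
The annihilator of a finite dimensional module is a nonzero ideal, so it contains a unit of $Q$. This gives the first claim. By Lemma~\ref{central}, the images of $\eta$ in $(Q/A)\oo Q$ and $Q\oo(Q/A)$ vanish, which gives the second.
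\end{proof}

\section{Structure of double derivations of skew fields}\label{str}

The characteristic of $k$ plays no role in this section.

\begin{theorem}\label{skew}
Let $D$ be a skew field which has a finitely generated right order $A$. If $D$ has an outer double derivation, then $D$ is the function field of a curve.
\end{theorem}

The proof has two halves. A linear form of the ping-pong argument shows that $D$ is amenable. Amenability then forces $D$ to have a nontrivial centre.

Given a double derivation $\delta$ of $D$ and a linear functional $\phi\in D^*$, put
$$
T_\phi=(\phi\oo\id)\delta:D\to D.
$$
The element $T_\phi(a)$ depends only on the restriction of $\phi$ to $[\delta(a)]$. With the notation $(\phi a)(b)=\phi(ab)$, the Leibniz rule reads
\begin{equation}\label{T}
T_\phi(ab)=T_\phi(a)\,b+T_{\phi a}(b).
\end{equation}
Operators of this kind are used in free probability to exclude algebraic relations \cite{MSW}. The next lemma shows that finitely many linear conditions on two functionals would already contradict the Ore property. It is the only place where $A$ is used.

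\begin{lemma}\label{pp}
Let $\delta$ be a double derivation of $D$, let $W\subset D$ be a finite dimensional subspace, and let $0\neq g\in D$. There is a finite dimensional subspace $Z\subset D$ for which the conditions
\begin{equation}\label{cert}
\phi_i(X_jZ)=0,\qquad T_{\phi_i}(X_j)=\begin{cases}g,&i=j,\\0,&i\neq j\end{cases}\qquad(i,j=1,2)
\end{equation}
have no solution with $\phi_1,\phi_2\in D^*$ and $X_1,X_2$ in the subalgebra generated by $W$.
\end{lemma}

\begin{proof}
Adjoin to $A$ finitely many inverses of its elements, to obtain an algebra $B$ which contains $W$ and $g^{-1}$ and satisfies $\delta(A)\subset B\oo B$. Since $\delta(b^{-1})=-b^{-1}\delta(b)b^{-1}$, we have $\delta(B)\subset B\oo B$.

Let $S\ni1$ be a finite dimensional generating subspace of $B$, and put $S^j=0$ for $j<0$. Choose $c$ with $g^{-1}\in S^c$ and $\delta(S)\subset S^c\oo S^c$, and take $Z=S^{3c}$. We have
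$$
\delta(S^n)\subset\sum_{i=0}^{n-1}S^{i+c}\oo S^{n-1-i+c}.
$$
If $\psi(Z)=0$, only the terms with $i>2c$ contribute to $T_\psi$. Hence $T_\psi(S^n)\subset S^{n-1-c}$.

Suppose that \eqref{cert} holds. Then $X_1\neq0$, and writing $X_1^{-1}X_2$ as a right fraction gives $X_1b_1+X_2b_2=0$ with $b_1,b_2\in A$ and $b_2\neq0$. Let $n$ be minimal with $b_1,b_2\in S^n$. Applying $T_{\phi_i}$ and using \eqref{T}, we get
$$
gb_i=-T_{\phi_iX_1}(b_1)-T_{\phi_iX_2}(b_2)\in S^{n-1-c}.
$$
So $b_1,b_2\in S^{n-1}$, a contradiction.
\end{proof}

\begin{lemma}\label{ell}
If a double derivation $\delta$ of $D$ vanishes on some $x\notin k$, then $\delta=0$.
\end{lemma}

\begin{proof}
For every finite dimensional $Y\subset D$ we have $Y\cap x^nY=0$ for large $n$. Indeed, in a left $k(x)$-basis of $D$, the nonzero coordinates of elements of $Y$ have bounded order at infinity.

Suppose that $\delta(y)=\sum u_\alpha\oo v_\alpha$, where the $u_\alpha$ are a basis of a space $U$ and $v_1\neq0$. Let $Z$ be given by Lemma~\ref{pp} for $W=kx+ky$ and $g=v_1$. Choose successively positive integers $e,m,n$ with
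\begin{align*}
&y^{-1}U\cap x^ey^{-1}U=0,\\
&Z_1\cap x^mZ_1=0,\quad\text{where }Z_1=U+yZ+yx^eZ,\\
&Z_2\cap x^nZ_2=0,\quad\text{where }Z_2=Z_1+x^mZ_1.
\end{align*}
Put $X_1=y+x^myx^e$ and $X_2=x^nX_1$. Then
$$
\delta(X_1)=\sum u_\alpha\oo v_\alpha+\sum x^mu_\alpha\oo v_\alpha x^e,\qquad\delta(X_2)=x^n\delta(X_1).
$$

We claim that $U\cap(x^mU+X_1Z)=0$. Let $u=x^mu'+X_1z$. By the choice of $m$, we have $u=yz$ and $u'=-yx^ez$. By the choice of $e$, this gives $z=0$, so $u=0$.

Hence there is a functional $\phi$ on $Z_2$ which is $1$ on $u_1$, and vanishes on the other $u_\alpha$ and on $x^mU+X_1Z$. Define
$$
\phi_1(z+x^nz')=\phi(z),\qquad\phi_2(z+x^nz')=\phi(z')\qquad(z,z'\in Z_2),
$$
and extend both to $D$. This is a solution of \eqref{cert}, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{skew}]
Let $\delta$ be outer. Fix $x\in D\setminus k$, taking it central if the centre of $D$ is larger than $k$, and put $K=k(x)$. The quotient of $D\oo D$ by all $x\eta-\eta x$ is the tensor product over $K$ of the left $K$-space $D$ and the right $K$-space $D$. By Lemma~\ref{ell}, the class of $\delta(x)$ in this quotient is nonzero. After subtracting an inner derivation we may therefore assume that
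\begin{equation}\label{normal}
\delta(x)=\sum_{\alpha=1}^\rho u_\alpha\oo v_\alpha,\qquad\rho\geq1,
\end{equation}
with the $u_\alpha$ left $K$-independent and the $v_\alpha$ right $K$-independent. Then
\begin{equation}\label{chain}
\delta(f)=\sum_\alpha\sum f'u_\alpha\oo v_\alpha f''\qquad(f\in K),
\end{equation}
because both sides are derivations of $K$ which agree on $x$. Let $U$ be the $k$-span of the $u_\alpha$. Fix a left $K$-linear map $\ell:D\to K$ with $\ell(u_1)=1$ and $\ell(u_\alpha)=0$ for $\alpha>1$.

We first show that $D$ satisfies the F\o lner condition of \cite{E}.

\begin{lemma}\label{amen}
For every finite dimensional subspace $V\ni1$ of $D$ and every $\epsilon>0$, there is a finite dimensional subspace $H\neq0$ with $\dim VH\leq(1+\epsilon)\dim H$.
\end{lemma}

\begin{proof}
Suppose not. Replacing $V$ by a power, we obtain
\begin{equation}\label{exp}
\dim VH\geq8\rho\dim H\quad\text{for all finite dimensional }H\subset D.
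\end{equation}
We will solve \eqref{cert} with $X_1=f$ and $X_2=af$, where $f\in k[x]$ and $a\in V$. A statement holds for {\it general} $a$ if it holds on a dense Zariski open subset of $V\setminus0$.

\smallskip
{\it Step 1. For every finite dimensional $P\subset D$ and general $a$,}
\begin{equation}\label{fl}
\dim(P\cap aP)\leq\frac{\dim P}{4\rho}.
\end{equation}
We use the argument of Flanders \cite{Fl}. Choose $a$ for which the map $P\to D/P$, $p\mapsto ap$, has maximal rank, and let $H$ be its kernel. Then $bH\subset P+aP$ for all $b\in V$, since otherwise $a+sb$ would have larger rank for almost all $s\in k$. By \eqref{exp}, $8\rho\dim H\leq2\dim P$. Since $aH=P\cap aP$, this is \eqref{fl}.

\smallskip
Put $G=\sum_{a\in V}[\delta(a)]$, a finite dimensional space. For a finite dimensional $M\subset D$ define
$$
I_a(M)=\{(w,w')\in M\times M:\ w-aw'\in G\}.
$$
Let $N\supset KU$ be a finite dimensional left $K$-subspace of $D$, with a basis $(z_i)$ extending $(u_\alpha)$. For $w=\sum f_iz_i\in N$, let $E_w$ be the least upper bound of the polar divisors of the coordinates $f_i$. Put $E_{w,w'}=\sup(E_w,E_{w'})$.

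\smallskip
{\it Step 2. There is a constant $C_N$ such that, for every finite dimensional $k$-subspace $M\subset N$ and general $a$,}
\begin{equation}\label{height}
\deg E_{w,w'}\leq C_N\quad\text{for all }(w,w')\in I_a(M).
\end{equation}
Write $\delta(w)=\delta_0(w)+\sum f_i\delta(z_i)$, where $\delta_0(w)=\sum\delta(f_i)z_i$. The second summand has rank at most $\sum\rk\delta(z_i)$. By \eqref{hankel} and \eqref{chain}, $[\delta_0(w)]\subset P(E_w)U$. Moreover the tensor
$$
(\ell\oo\id)\,\delta_0(w)=\sum_i\sum f_i'\oo v_1f_i''z_i
$$
has left span $P(E_w)$, because the spaces $v_1Kz_i$ are independent. So $\rk\delta_0(w)\geq\deg E_w$.

Let $(w,w')\in I_a(M)$. Then $\delta(w)-a\delta(w')\in\delta(a)w'+\delta(G)$. Therefore
$$
\rk\bigl(\delta_0(w)-a\delta_0(w')\bigr)\leq C,
$$
where $C$ does not depend on $M$, $a$, $w$, $w'$. Put $E=E_{w,w'}$ and $P=P(E)U$, so that $\dim P=\rho\deg E$. The tensors $\delta_0(w)$ and $a\delta_0(w')$ have left spans in $P$ and $aP$, and one of them has rank at least $\frac12\deg E$. As maps $D^*\to D$, they agree on a subspace of codimension at most $C$. Hence
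$$
\dim(P\cap aP)\geq\tfrac12\deg E-C.
$$
For a given $M$ only finitely many divisors $E$ can occur, so a general $a$ satisfies \eqref{fl} for all the corresponding spaces $P$. Then $\frac12\deg E-C\leq\frac14\deg E$, and we can take $C_N=4C$.

\smallskip
{\it Step 3. There is a finite dimensional $M_0\subset KU$ such that $I_a(M')=I_a(M_0)$ for every finite dimensional $M'$ with $M_0\subset M'\subset KU$ and general $a$.}

For $M\subset KU$, let $d(M)$ be the minimum of $\dim I_a(M)$ over $a\in V$. It is attained for general $a$. A generic element $(w,w')$ of the vector space $I_a(M)$ has a divisor $E_{w,w'}$ which dominates those of all other elements. So Step~2 gives $d(M)\leq2\rho(C_{KU}+1)$. Choose $M_0$ with $d(M_0)$ maximal. For general $a$, the inclusion $I_a(M_0)\subset I_a(M')$ is then an equality by dimension.

\smallskip
{\it Step 4. Construction of a solution of \eqref{cert}.}
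The order of the choices matters. Take a nonzero $h\in k[x]$ with $h\,\ell(M_0)\subset k[x]$. Let $Z$ be given by Lemma~\ref{pp} for $W=V+kx$ and $g=v_1h$, and put $N=KU+KZ$. Choose $\lambda\in k$ at which $\ell(z)$ and all coordinates of $z$ are regular for every $z\in Z$. Choose $n$ larger than $C_N$, than $\deg h$, and than $1+\deg p$ for all $p\in h\,\ell(M_0)$. Put
$$
f=(x-\lambda)^n,\qquad M=k[x]_{<n}\,U+fZ,\qquad M'=M_0+(M\cap KU).
$$
Finally take $a$ general, so that Step~2 applies to $M$ and Step~3 to $M'$.

An element of $M$ outside $KU$ has a nonzero coordinate which vanishes to order at least $n$ at $\lambda$. The polar divisor of this coordinate has degree at least $n>C_N$. By \eqref{height} and Step~3,
\begin{equation}\label{small}
I_a(M)\subset I_a(M')=I_a(M_0)\subset M_0\times M_0.
\end{equation}

Consider the functional
$$
\chi(w)=\operatorname*{res}_{x=\lambda}\frac{\ell(w)h}{f}\,dx .
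$$
It vanishes on $fZ$ by the choice of $\lambda$, and on $M_0$ by the choice of $n$. Write $h=\sum h_j(x-\lambda)^j$ with $h_j\in k$. Then $\chi((x-\lambda)^iu_1)=h_{n-1-i}$ for $0\leq i<n$, and \eqref{chain} gives
$$
T_\chi(f)=\sum_{i+j=n-1}\chi\bigl((x-\lambda)^iu_1\bigr)\,v_1(x-\lambda)^j=v_1h=g.
$$
By \eqref{small}, the formulas
$$
\phi_1(w+aw'+\gamma)=\chi(w),\qquad\phi_2(w+aw'+\gamma)=\chi(w')\qquad(w,w'\in M,\ \gamma\in G)
$$
define functionals on $M+aM+G$. Extend them to $D$. We have $fZ\subset M$ and $[\delta(f)]\subset M$, while $\delta(af)=\delta(a)f+a\delta(f)$ with $[\delta(a)f]\subset G$. Hence \eqref{cert} holds for $X_1=f$ and $X_2=af$. This contradicts Lemma~\ref{pp}.
\end{proof}

The second half of the argument is the following lemma.

\begin{lemma}\label{centre}
The centre of $D$ is larger than $k$.
\end{lemma}

\begin{proof}
Suppose that the centre is $k$. Then $R=D\oo D^{op}$ is a simple ring, and $D$ is a simple $R$-module with endomorphism ring $k$. The bimodule $D\oo D$ is the left $R$-module $R$. Let $\Omega$ be the kernel of the multiplication map $R\to D$. The derivation $\delta$ corresponds to the $R$-linear map $\Delta:\Omega\to R$ with $\Delta(a\oo1-1\oo a)=\delta(a)$. It is inner exactly when $\Delta$ extends to $R$. We will construct such an extension.

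A homogeneous system of $\rho$ linear equations in $\rho+1$ unknowns over $D$ has a nonzero solution. So there are $p_0,\dots,p_\rho\in D$, not all zero, with
\begin{equation}\label{rel}
\sum_{j=0}^\rho x^ju_\alpha p_j=0\qquad(1\leq\alpha\leq\rho).
\end{equation}
Define maps of left $R$-modules
$$
\iota:R\to R^{\rho+1},\quad\iota(r)=\bigl(r\,(x^j\oo1)\bigr)_j,
$$
$$
\Psi:\Omega^{\oplus(\rho+1)}\to R,\quad\Psi\bigl((\omega_j)_j\bigr)=\sum_j\Delta(\omega_j)(p_j\oo1).
$$
Put $L=\iota^{-1}(\Omega^{\oplus(\rho+1)})$ and $\Phi=\Psi\iota:L\to R$. The element $z=x\oo1-1\oo x$ commutes with each $x^j\oo1$. Hence $z\in L$, and by \eqref{normal} and \eqref{rel},
$$
\Phi(z)=\sum_{j,\alpha}x^ju_\alpha p_j\oo v_\alpha=0.
$$

We claim that $\Phi=0$. Suppose that $q=\Phi(r)\neq0$. Since $R$ is simple, $1=\sum_{i=1}^m\alpha_iq\beta_i$ for some $\alpha_i,\beta_i\in R$. Choose a finite dimensional $V\ni1$ with $r,z,\alpha_i\in D\oo V$. Take $H$ from Lemma~\ref{amen} with $\epsilon<1/(2m)$, and put
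$$
F=D\oo H,\qquad F^+=D\oo VH,\qquad d=\dim H.
$$
We count dimensions over $D$, acting on the left of the first factor. Right multiplications in $R$ are linear for this action. The spaces $F$, $Fr$, $Fz$, $F\alpha_i$ all lie in $F^+$, which has dimension at most $(1+\epsilon)d$.

By \eqref{inj}, $Fz$ has dimension $d$. So the elements $\xi\in F$ with $\xi r\in Fz$ form a subspace of codimension at most $\epsilon d$ in $F$. For these elements $\xi q=\Phi(\xi r)=0$. Thus $\dim_DFq\leq\epsilon d$, and $\dim_DF^+q\leq2\epsilon d$. Now $F\subset\sum_iF^+q\beta_i$ gives $d\leq2m\epsilon d<d$. This contradiction proves the claim.

The elements $1,x,\dots,x^\rho$ are linearly independent over $k$. By the Jacobson density theorem, the composite of $\iota$ with $R^{\rho+1}\to D^{\rho+1}$ is surjective. That is,
$$
R^{\rho+1}=\Omega^{\oplus(\rho+1)}+\iota(R).
$$
By the claim, $\Psi$ vanishes on the intersection $\iota(L)$ of the two summands. So it extends to $R^{\rho+1}$, by zero on $\iota(R)$. Restrict this extension to a coordinate $j$ with $p_j\neq0$, and multiply on the right by $p_j^{-1}\oo1$. The result is an extension of $\Delta$ to $R$, which is impossible since $\delta$ is outer.
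\end{proof}

We can now finish the proof of the theorem. By Lemma~\ref{centre} and our choice, $x$ is central. For $y\in D$, the equality $\delta(xy)=\delta(yx)$ reads
\begin{equation}\label{comm}
y\delta(x)-\delta(x)y=x\delta(y)-\delta(y)x.
\end{equation}
So $\sum yu_\alpha\oo v_\alpha=\sum u_\alpha\oo v_\alpha y$ in $D\oo_KD$. The $v_\alpha$ are $K$-independent, hence $yu_1\in KU$. Thus $D=Du_1=KU$ is finite dimensional over $K$. Its centre is the function field of a curve, and $D$ coincides with it by Tsen's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ends}]
(1) A finite dimensional prime algebra is $M_n(k)$, and all its derivations are inner. So $A$ is infinite dimensional. Write $Q=M_n(D)$, and let $A'\subset D$ be generated by the matrix entries of a finite set of generators of $A$. If $d\in D\subset Q$ equals $ab^{-1}$, then $d=a_{ij}b_{ij}^{-1}$ for any nonzero entry $b_{ij}$ of $b$. So $A'$ is a finitely generated right order in $D$.

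Suppose that $D$ is not the function field of a curve. We show that every double derivation $\delta$ of $Q$ is inner. Since $M_n(k)$ is separable, we may assume that $\delta$ vanishes on it. Then $\delta$ maps $D$ into the space of tensors commuting with $M_n(k)$. As a $D$-bimodule, this space is a finite direct sum of copies of $D\oo D$. By Theorem~\ref{skew}, $\delta|_D$ is the commutator with such a tensor, and therefore so is $\delta$. By Lemma~\ref{descent}, all double derivations of $A$ are inner too, contrary to the hypothesis.

(2) Suppose that $A$ contains no free algebra on two generators. Then all subalgebras of $A$ are Ore domains. Let $D$ be the skew field of fractions of $A$. Suppose also that $A$ is not commutative of transcendence degree at most one. Some finitely generated subalgebra $A_0$ has the same property.

Let $\delta$ be a double derivation of $A$. Let $A'\supset A_0$ be a finitely generated subalgebra, with skew field of fractions $D'\subset D$. The $D'$-bimodule $D\oo D$ is a direct sum of copies of $D'\oo D'$, and $\delta(A')$ lies in finitely many of them. By Theorem~\ref{skew}, $\delta|_{A'}$ is the commutator with some $\eta\in D\oo D$. By \eqref{inj}, $\eta$ is determined by $\delta|_{A_0}$, so it serves for all $A'$ at once. By Lemma~\ref{descent}, $\delta$ is inner, contrary to the hypothesis. Finally, transcendence degree zero would mean $A=k$, which has no outer double derivation.
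\end{proof}

\section{Solutions to the associative Yang-Baxter equation and double Poisson brackets}\label{YB}

In this section we pass from derivations to brackets. For $a,b,c\in A$, consider the three commuting operators on $A^{\oo3}$
$$
\alpha(\xi)=\xi a_1-a_2\xi,\qquad\beta(\xi)=\xi b_2-b_3\xi,\qquad\gamma(\xi)=\xi c_3-c_1\xi.
$$
The criterion given by the next lemma is stated in \cite{SH} for $r\in A\oo A$; see also \cite{P}. We include the computation because we also need it when $r$ has a central denominator $(x_1-x_2)^2$. In that case it takes place in $A^{\oo3}$ with the elements $x_i-x_j$ inverted.

\begin{lemma}\label{jac}
If a bracket on $A$ is given by \eqref{inner} with $r_{21}=-r$, then
$$
J(a,b,c)=-\alpha\beta\gamma\,(r_{13}r_{12}-r_{12}r_{23}+r_{23}r_{13}).
$$
\end{lemma}

\begin{proof}
For $w\in A\oo A$, formula \eqref{inner} gives $\lb a,w\rb_L=\alpha(w_{13}r_{12}-r_{12}w_{23})$. For $w=\lb b,c\rb$ it gives
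$$
w_{13}=-\gamma(r_{13}b_1-b_3r_{13}),\qquad w_{23}=\beta(c_2r_{23}-r_{23}c_3).
$$
Put $Y(e)=r_{13}e_1r_{12}$ and $Y=Y(1)$, so that $\tau Y(e)=-r_{12}e_2r_{23}$. We obtain the first of the following formulas, and the other two follow by cyclic permutation:
\begin{align*}
\lb a,\lb b,c\rb\rb_L&=-\alpha\gamma\bigl(Y(b)-b_3Y\bigr)+\alpha\beta\bigl(\tau Y(c)-(\tau Y)c_3\bigr),\\
\tau\lb b,\lb c,a\rb\rb_L&=-\beta\alpha\bigl(\tau Y(c)-c_1\tau Y\bigr)+\beta\gamma\bigl(\tau^2Y(a)-(\tau^2Y)a_1\bigr),\\
\tau^2\lb c,\lb a,b\rb\rb_L&=-\gamma\beta\bigl(\tau^2Y(a)-a_2\tau^2Y\bigr)+\gamma\alpha\bigl(Y(b)-Yb_2\bigr).
\end{align*}
In the sum, the terms with $Y(a)$, $Y(b)$, $Y(c)$ cancel. What remains is $-\alpha\beta\gamma(Y+\tau Y+\tau^2Y)$, where $\tau Y=-r_{12}r_{23}$ and $\tau^2Y=r_{23}r_{13}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We start with {\it part} (2). By Theorem~\ref{ends}, all double derivations of $A$ are inner. By Lemmas~\ref{central} and \ref{descent}, the tensor defining an inner derivation is unique. So
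$$
\lb a,b\rb=b_1\eta(a)-\eta(a)b_2
$$
for a unique linear map $\eta:A\to A\oo A$. Antisymmetry gives the Leibniz rule in the first argument,
$$
\lb aa',b\rb=a_2\lb a',b\rb+\lb a,b\rb a'_1.
$$
By uniqueness, $\eta(aa')=a_2\eta(a')+\eta(a)a'_1$. Thus $a\mapsto\eta(a)_{21}$ is again a double derivation, and $\eta(a)=ra_1-a_2r$ for a unique $r\in A\oo A$. This is \eqref{inner}.

Conversely, \eqref{inner} satisfies the Leibniz rule for every $r$, and it determines $r$. Replacing $r$ by $r_{21}$ in it replaces $\lb a,b\rb$ by $\lb b,a\rb_{21}$. So antisymmetry is equivalent to $r_{21}=-r$. By Lemma~\ref{central}, a tensor killed by $\alpha$ for all $a$ is zero, and the same holds for $\beta$ and $\gamma$. By Lemma~\ref{jac}, the Jacobi identity is therefore equivalent to the second equation in \eqref{AYBE}. This proves the bijection.

Write a solution as $r=\sum p_i\oo q_i$ with the $q_i$ linearly independent. The terms $r_{12}r_{23}$ and $r_{23}r_{13}$ lie in $[r]\oo A\oo A$. Hence so does $r_{13}r_{12}=\sum p_ip_j\oo q_j\oo q_i$, and all $p_ip_j$ belong to $[r]$. So $k+[r]$ is a finite dimensional subalgebra, and $r\in[r]\oo[r]$ by skew-symmetry.

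On ${\rm Rep}_nA$, the brackets of $\operatorname{tr}a$ with the entries of $b$ are the entries of $\mu\lb a,b\rb$, where $\mu$ is the multiplication of $A$ \cite{VdB}. They vanish because $\mu(ra_1-a_2r)=0$, as was observed in \cite{SH}.

\medskip
Next we prove {\it part} (3). By Posner's theorem \cite{MR}, an order on a curve has central elements $x\notin k$. The argument applies equally to any commutative domain $A\neq k$. The elements $x_i-x_j$ are not zero divisors. Identity \eqref{comm} and its analogue in the first argument give
\begin{align*}
(x_1-x_2)\lb a,b\rb&=b_1\lb a,x\rb-\lb a,x\rb b_2,\\
(x_1-x_2)\lb a,x\rb&=\lb x,x\rb a_1-a_2\lb x,x\rb.
\end{align*}
So \eqref{inner} holds with the skew element $r=\lb x,x\rb/(x_1-x_2)^2$, and with no other $r$. Lemma~\ref{jac} with $a=b=c=x$ shows that $r$ satisfies \eqref{AYBE}.

\medskip
It remains to prove {\it part} (1). Suppose that $A$ contains no free algebra on two generators. Since the bracket is nonzero, $A\neq k$. So $A$ is an infinite dimensional Ore domain. If all its double derivations were inner, the proof of part (2) would apply. But the only finite dimensional subalgebra of $A$ is $k$, so we would get $r=0$. By Theorem~\ref{ends}(2), $A$ is therefore commutative, and its field of fractions $F$ has transcendence degree one.

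By the proof of part (3),
$$
\lb a,b\rb=(a_1-a_2)(b_1-b_2)\,r,
$$
where $r\neq0$ satisfies \eqref{AYBE}. Here $r$ is a rational function on $C\times C$ for some curve $C$ with $k(C)\subset F$. Put $u=1/r$. Dividing \eqref{AYBE} by $r_{12}r_{13}r_{23}$, we find $u_{12}=u_{13}-u_{23}$. Fixing a general point in the third copy of $C$ gives $u=t_1-t_2$ with $t\in F\setminus k$. This is \eqref{line}.

Finally, $(a_1-a_2)^2=(t_1-t_2)\lb a,a\rb$ for every $a\in A$. So $a_1-a_2$ is nilpotent in $F\oo_{k(t)}F$. In characteristic zero this ring is reduced, hence $a\in k(t)$. Thus $F=k(t)$.
\end{proof}

Since $1/(t_1-t_2)$ satisfies \eqref{AYBE}, formula \eqref{line} does define a double Poisson bracket on $k(t)$. Together with the bijection of \cite[Theorem~1.1]{IKV}, Theorem~\ref{main}(1) has the following consequence.

\begin{corollary}
Let $A$ be a domain which contains no free algebra on two generators, or a finitely generated right noetherian domain. If $A$ does not embed in $k(t)$, then every pre-Calabi-Yau structure of type $B$ on $A$ with $m_i=0$ for $i\geq4$ has $m_3=0$.
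\end{corollary}

\begin{proof}
We must show that every double Poisson bracket on $A$ is zero. In the first case this is Theorem~\ref{main}(1). In the second case, either $A$ is commutative and the first case applies, or Theorem~\ref{main}(2) applies and gives $r=0$.
\end{proof}

\section{Pre-Calabi-Yau structures induce Calabi-Yau duality on the ring of fractions}\label{CY}

Now we allow all components of a 2-pre-Calabi-Yau structure. Let $A$ be homologically smooth, that is, perfect over $A^e=A\oo A^{op}$, and put $A^!=\RHom_{A^e}(A,A^e)$. The algebra is {\it 2-Calabi-Yau} if $A^![2]\cong A$ in the derived category of bimodules.

We need only one fact about a 2-pre-Calabi-Yau structure on such an algebra. Its component with two outputs is a cocycle of degree two in a complex quasi-isomorphic to $\RHom_{A^e}(A,A^!)$; see \cite{KTV} and \cite[Section~2.1]{KTV2}. We call the resulting morphism
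$$
\pi:A\to A^![2]
$$
the {\it bivector} of the structure.

If $A$ is prime right Goldie, then $Q\oo^L_AQ=Q$. So the functor $Q^e\oo^L_{A^e}-$ sends $A$ to $Q$. It follows that $Q$ is homologically smooth, and that the same functor sends $\pi$ to a morphism $\pi_Q:Q\to Q^![2]$.

\begin{definition}
The structure is {\it generically nonzero} if $\pi_Q\neq0$.
\end{definition}

\begin{theorem}\label{pcy}
Let $A$ be a finitely generated, homologically smooth, prime right Goldie algebra which is not an order on a curve. Let $\pi$ be the bivector of a 2-pre-Calabi-Yau structure on $A$.

{\rm (1)} If the structure is generically nonzero, then $\pi_Q$ is an isomorphism. In particular $Q$ is 2-Calabi-Yau.

{\rm (2)} Suppose that $A$ is also left Goldie, and that $Q/A$ has no nonzero finite dimensional left submodule. If $\pi\neq0$, then the structure is generically nonzero.
\end{theorem}

\begin{proof}
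For $A=M_n(k)$ we have $\pi=0$, so let $A$ be infinite dimensional. By Lemma~\ref{central} and the proof of Theorem~\ref{ends}(1), both $A^!$ and $Q^!$ have cohomology only in degrees $\geq2$. Hence $\pi$ and $\pi_Q$ are determined by the maps they induce on $H^0$. Part (1) now follows from the next lemma, an analogue of Farrell's theorem on Poincar\'e duality groups \cite{Fa}.

\begin{lemma}
Let $Q$ be a homologically smooth simple artinian algebra, and put $\Theta=Q^![d]$. A morphism $\sigma:Q\to\Theta$ which is nonzero on cohomology is an isomorphism.
\end{lemma}

\begin{proof}
Here all tensor products of bimodules are over $Q$. They are exact, because $Q$ is semisimple. Put $Y_\natural=Q\oo^L_{Q^e}Y$. The perfect bimodules $Q$ and $Q^!$ are dual to each other, with coevaluation class $\kappa$ in the cohomology of $\Theta_\natural$. So, up to the shift by $d$, the following maps are quasi-isomorphisms for all complexes of bimodules $X$ and $Y$:
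\begin{align*}
\RHom_{Q^e}(Q,X)&\to(X\oo\Theta)_\natural,&f&\mapsto(f\oo1)\kappa,\\
\RHom_{Q^e}(Q,X)&\to(\Theta\oo X)_\natural,&f&\mapsto(1\oo f)\kappa,\\
\RHom_{Q^e}(\Theta,Y)&\to Y_\natural,&g&\mapsto g\kappa.
\end{align*}
By the second line, there is $\sigma':Q\to\Theta$ with $(1\oo\sigma')\kappa=(\sigma\oo1)\kappa$. By the third line, $\sigma\oo1=1\oo\sigma'$ as morphisms $\Theta\to\Theta\oo\Theta$.

Let $H=H^*(\Theta)$, and let $s,s'\in H^0$ be the images of $1$ under $\sigma$ and $\sigma'$. On cohomology we obtain
$$
s\oo\theta=\theta\oo s'\quad\text{in }H\oo_QH,\quad\text{for all }\theta\in H.
$$
The element $s$ is central and nonzero, and $Q$ is simple. So $q\mapsto sq$ is injective. Since $Q$ is semisimple, there is a right $Q$-linear map $p:H\to Q$ with $p(s)=1$. Applying $p\oo1$ gives $\theta=p(\theta)s'$. For $\theta=s$ this says $s=s'$. Hence $H=Qs$, and $\sigma$ is a quasi-isomorphism.
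\end{proof}

For part (2), the morphism $\pi$ is given by a central element $s$ of the bimodule $H=HH^2(A,A\oo A)$. The two actions of $A$ on $H$ come from right multiplication in the first factor and left multiplication in the second. Suppose that $\pi_Q=0$. Then $s$ vanishes in $Q\oo_AH\oo_AQ$, so $ysz=0$ for some regular $y,z\in A$. Since $s$ is central, the regular element $x=yz$ satisfies $xs=sx=0$.

Because $HH^1(A,A\oo A)=0$, the exact sequence
$$
0\to A\oo A\xrightarrow{\ x\ }A\oo A\to(A/Ax)\oo A\to0
$$
identifies $HH^1(A,(A/Ax)\oo A)$ with the kernel of the first action of $x$ on $H$. So $s$ belongs to this group, and it is killed by the second action of $x$. Therefore $s$ comes from $HH^0(A,(A/Ax)\oo(A/xA))$. This group is zero by Lemma~\ref{central}, because $A/Ax\cong Ax^{-1}/A$ is a submodule of $Q/A$. Thus $\pi=0$.
\end{proof}

\begin{corollary}
Let $A$ be a finitely generated homologically smooth domain with $\Ext^1_A(V,A)=0$ for all finite dimensional left modules $V$. Suppose that $A$ has a 2-pre-Calabi-Yau structure with nonzero bivector. Then either $A$ contains a free algebra on two generators, or $A$ has a 2-Calabi-Yau skew field of fractions.
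\end{corollary}

\begin{proof}
If there is no such free subalgebra, $A$ is Ore on both sides. Also $A\neq k$, since the bivector is nonzero. By the hypothesis and Lemma~\ref{descent}, $Q/A$ has no nonzero finite dimensional left submodule. In particular $A$ is not a curve, since on a curve $Ax^{-1}/A$ is such a submodule for any nonzero nonunit $x$. Now apply Theorem~\ref{pcy}.
\end{proof}

{\bf Remark.} The Calabi-Yau case does occur. The algebra $k[x,y]$ and the first Weyl algebra have smooth Calabi-Yau structures of dimension two. They therefore carry pre-Calabi-Yau structures with nondegenerate bivector \cite{KTV2,Y}. By Theorem~\ref{main} they have no nonzero double Poisson bracket. So the components of a pre-Calabi-Yau structure beyond type B cannot be dispensed with on noetherian algebras.

\medskip
{\bf Remark.} The hypotheses of Theorem~\ref{ends} are needed. The double derivation $x\mapsto1\oo1$, $y\mapsto0$ is outer on the free algebra $k\langle x,y\rangle$, which is not Goldie. It is also outer on the free skew field, which is Goldie but not finitely generated as an algebra. In part (2) one cannot replace domains by prime algebras. The Toeplitz algebra $k\langle x,y\rangle/(xy-1)$ is prime of quadratic growth, and it has outer double derivations because it is finitely generated, formally smooth and not separable.

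\medskip
{\bf Remark.} We do not classify the brackets on domains containing a free algebra, the solutions of \eqref{AYBE} in finite dimensional algebras or with spectral parameters, or the 2-Calabi-Yau skew fields. The results above reduce the existence problem, for the classes of algebras considered, to these questions.

\end{document}
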